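# Higgs boson decay to paired $B_c$: the resonant $ZZ$ mechanism and its one-loop QCD correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** The decays of the Higgs boson to $B_cB_c$, $B_c^*B_c^*$ and $B_cB_c^*$ are studied in light-cone factorization. The $ZZ$ mechanism, so far considered negligible for these channels, is resonant and comparable with the quark-gluon mechanism. It opens the channel $B_cB_c^*$, previously considered forbidden, with a width of about $0.4\cdot10^{-12}$ GeV, and roughly doubles the total yield of pairs. Its hard kernel is derived at one loop for arbitrary momentum fractions.

## 1. Introduction

Exclusive decays of the Higgs boson to quarkonia are searched for at the LHC because they probe its couplings to heavy quarks. Such an interpretation requires all competing mechanisms to be known.

For a pair of $B_c$ mesons the most complete calculation is that of Belov et al. [1]. They considered the quark-gluon mechanism, in which the Higgs boson couples to one quark pair and a gluon produces the other. With relativistic and one-loop corrections they obtained $\Gamma_{PP}=1.0\cdot10^{-12}$ GeV for $B_cB_c$ and $\Gamma_{VV}=0.3\cdot10^{-12}$ GeV for $B_c^*B_c^*$. They also stated that $H\to B_cB_c^*$ is forbidden by angular momentum conservation, and that the $ZZ$ contribution is two orders of magnitude smaller. Faustov et al. [2] included $P$-wave states and reached the same conclusion about the $ZZ$ contribution.

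In this work we show that neither statement holds. The quark-gluon amplitude is suppressed by $M_{B_c}^2/M_H^2$, and the $ZZ$ amplitude is not. Moreover, the $b\bar b$ pair has an invariant mass near $M_Hm_b/(m_b+m_c)=95$ GeV, which is almost $M_Z$. We calculate the $ZZ$ amplitude in all three channels, its interference with the quark-gluon amplitude, and its one-loop QCD correction.

Our approach is collinear factorization [3], which does not require expanding the resonant propagator in the relative momentum of the quarks.

Higgs boson decays to quarkonium pairs go back to Keung [4]. The closest earlier work is that of Kartvelishvili, Luchinsky and Novoselov [5]. They wrote the tree-level $ZZ$ and top-loop amplitudes for vector mesons with hidden flavour as light-cone convolutions, and noted that quark motion smears the $Z$ poles. Our Eqs. (4) and (19) extend those convolutions to open flavour. Hidden-flavour pairs were studied further in [6], and at one loop in the nonrelativistic approximation in [7]. To our knowledge, the mixed channel, the resonant enhancement for $B_c$ and the one-loop kernel (18) are new.

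## 2. General light-cone formalism

Let $s=M_H^2$ and $\bar x=1-x$. The meson with momentum $P$ contains $b(p_1=xP)$ and $\bar c(p_3=\bar xP)$. The meson with momentum $Q$ contains $\bar b(p_2=yQ)$ and $c(p_4=\bar yQ)$. The pairs $b\bar b$ and $c\bar c$ carry $k_1=p_1+p_2$ and $k_2=p_3+p_4$, so at leading power $k_1^2=xys$ and $k_2^2=\bar x\bar ys$. All signs follow from

$$
\mathcal L=\frac{M_Z^2}{v}HZ_\mu Z^\mu+\sum_q\bar q\Big[-\frac{m_q}{v}H+\frac{M_Z}{v}\hat Z\,(g_V^q-g_A^q\gamma_5)+g_s\hat A^aT^a\Big]q .
\tag{1}
$$

A hat denotes contraction with Dirac matrices, $g_A^c=-g_A^b=1/2$, and $g_V^q=g_A^q-2e_q\sin^2\theta_W$.

A quark pair is projected onto a meson by

$$
v\,\bar u\;\to\;\frac{f}{4N_c}\,\phi(x)\,\Pi(P),\qquad \Pi=\gamma_5\hat P\ \ (B_c),\qquad \Pi=\hat P\ \ (\text{longitudinal }B_c^*),
\tag{2}
$$

times the unit colour matrix. Here $f$ is the decay constant and $\phi$ is the distribution amplitude, normalized to one. For each polarization and charge state we write

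$$
\mathcal M=\frac{ff'}{v}A,\qquad \Gamma=\frac{f^2f'^2}{16\pi M_Hv^2}\,|A|^2 .
\tag{3}
$$

In the $ZZ$ mechanism one boson produces $b\bar b$ and the other produces $c\bar c$. The massless currents are conserved, so only the $g_{\mu\nu}$ parts of the propagators contribute. The two currents close into one trace,

$$
\mathrm{Tr}\big[\Pi(P)\gamma^\mu(g_V^b-g_A^b\gamma_5)\,\Pi(Q)\gamma_\mu(g_V^c-g_A^c\gamma_5)\big]=-4sC_\pm .
$$

For two pseudoscalars or two longitudinal vectors the constant is $C_+=g_V^bg_V^c+g_A^bg_A^c$. For one of each it is $C_-=-g_V^bg_A^c-g_A^bg_V^c$. Transverse vectors do not contribute at this power, since $\gamma^\mu\sigma^{\alpha\beta}\gamma_\mu=0$.

Multiplying by the couplings $2M_Z^4/v^3$, the projector factor $ff'/(16N_c)$ and the propagators, we obtain

$$
A_Z=-\frac{M_Z^4}{6v^2s}\,C_\pm J,\qquad J=\int_0^1\!dx\,dy\;\phi(x)\phi(y)\,T(x,y),
\tag{4}
$$

$$
T^{(0)}(x,y)=\frac1{(xy-\rho)(\bar x\bar y-\rho)},\qquad \rho=\frac{M_Z^2-iM_Z\Gamma_Z}{s}.
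\tag{5}
$$

For equal flavours, doubling (4) to account for identical mesons reproduces Eq. (11) of [5].

Since $C_-\neq0$, the decay $H\to B_c^\pm B_c^{*\mp}$ is allowed. Angular momentum conservation only requires a $P$ wave, and this state has negative parity. The zero found in [1] is therefore a consequence of parity conservation by the QCD and Yukawa vertices, and it holds to all orders in them. The $Z$ vertices violate parity, so this channel is governed by (4) and is independent of the Yukawa couplings at leading power.

To determine the interference in the other channels, we need the quark-gluon amplitude in the same phase convention. Put $M=m_b+m_c$, $r=m_b/M$ and $x=y=r$. Keep the mass in the projectors, $\Pi=\gamma_5(\hat P+M)$ or $\hat\varepsilon(\hat P+M)$, which reduce to (2) at leading power. The two diagrams with the $b$ Yukawa coupling give

$$
\mathcal M=\frac{4\pi\alpha_sm_b}{v\,\bar r^3s^2}\frac{C_F}{N_c}\frac{ff'}{16}\,
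\mathrm{Tr}\Big[\Pi(P)\big\{\gamma^\mu(\hat P+\bar r\hat Q+m_b)+(m_b-\hat Q-\bar r\hat P)\gamma^\mu\big\}\Pi(Q)\gamma_\mu\Big].
$$

For pseudoscalars the trace is $8M[(3-2r)s-4rM^2]$. For vectors it is $8M[(s-4rM^2)\,\varepsilon_1\!\cdot\!\varepsilon_2-2(\varepsilon_1\!\cdot\! Q)(\varepsilon_2\!\cdot\! P)]$. For $s\gg M^2$, adding the $c$ Yukawa diagrams,

$$
\{A_q^{PP},\,A_q^{L},\,|A_q^{T}|\}=\frac{8\pi}{9}\frac{M^2}{s}\Big[\alpha_s(\bar rM_H)\frac{r}{\bar r^3}\{3-2r,\ 1-2r,\ 1\}+(r\leftrightarrow\bar r)\Big].
\tag{6}
$$

Here $L$ and $T$ label the vector polarizations. With $f^2=12|\Psi(0)|^2/M$, Eq. (6) reproduces the leading terms of Eqs. (17) and (18) of [1]. This is a second check of the normalization.

We use the following inputs:

- $M_H=125.2$, $M_Z=91.188$, $\Gamma_Z=2.4955$ and $v=246.22$ GeV, with $\sin^2\theta_W=0.2315$;
- $m_c=1.55$ and $m_b=4.88$ GeV, as in [1];
- $\alpha_s(\bar rM_H)=0.142$ and $\alpha_s(rM_H)=0.117$;
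- the lattice values $f_{B_c}=0.434(15)$ GeV and $f_{B_c^*}/f_{B_c}=0.988(27)$ [8].

They give $\rho=0.53048-0.01452i$, $C_+=-0.316$, $C_-=0.2685$ and

$$
A_q^{PP}=0.085,\quad A_q^L=-0.029,\quad |A_q^T|=0.057,\quad A_Z^{PP}=A_Z^{L}=0.00383\,J,\quad |A_Z^{PV}|=0.00326\,|J| .
\tag{7}
$$

The tree-level $WW$ mechanism gives $|A|=|V_{cb}|^2s/(2v^2)\approx2\cdot10^{-4}$ and can be dropped.

In the nonrelativistic approximation $\phi=\delta(x-r)$, Eq. (5) gives $|J|=44$ and $|A_Z^{PP}|=0.17$. The $ZZ$ width is then four times the quark-gluon width, in disagreement with the estimates of [1, 2].

This approximation is, however, not valid here. The distance to the pole, $r-M_Z/M_H=0.03$, is smaller than the spread of $x$ inside the meson, about $0.07$. The convolution must be kept. For $\Gamma_Z\to0$ its absorptive part is

$$
\mathrm{Im}\,J=\pi\int dx\,dy\,\phi(x)\phi(y)\Big[\frac{\delta(xy-\rho)}{\rho-\bar x\bar y}+\frac{\delta(\bar x\bar y-\rho)}{\rho-xy}\Big].
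\tag{8}
$$

On the curve $xy=\rho$ one has $\bar x\bar y\le(1-\sqrt\rho)^2<\rho$, and likewise for the second term. Hence no cancellation can occur in (8) for a non-negative $\phi$.

To order $\langle\mathbf p^2\rangle$ the pseudoscalar and vector distribution amplitudes have the same form, and their moments are [9]

$$
\langle x\rangle=r+\frac{2(1-2r)}{3r\bar r}\frac{\langle\mathbf p^2\rangle}{M^2},\qquad \langle(x-r)^2\rangle=\frac{\langle\mathbf p^2\rangle}{3M^2}.
$$

The relativistic parameter $\omega_{01}=-0.0060$ of [1] corresponds to $\langle\mathbf p^2\rangle\simeq4m_b^2|\omega_{01}|=0.57$ GeV$^2$.

The logarithms of $M_H/M$ are summed by the Efremov–Radyushkin–Brodsky–Lepage (ERBL) evolution [3]. With $\xi=2x-1$, it multiplies $\langle\xi\rangle$ by $e^{-32\tau/9}$ and $\langle\xi^2\rangle-1/5$ by $e^{-50\tau/9}$, where $\tau=\int(\alpha_s/4\pi)\,d\ln\mu^2$. Between $\mu=2m_bm_c/M$ and $\mu=M_H/2$ we have $\tau\simeq0.10$. The evolved distribution has mean $0.66$ and variance $0.028$.

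The higher moments are modelled by

$$
\phi_{ab}(x)=\frac{x^{a-1}\bar x^{\,b-1}}{B(a,b)} .
\tag{9}
$$

The central choice $\phi_{42}=20x^3\bar x$ is close to both evolved moments. For this family $J$ is found in closed form in Appendix A, and the values are collected in Table I. The phase of $J$ depends on the shape, but its modulus stays between 13.7 and 16.6.

**Table I.** The convolution (4) and the width $\Gamma_{PV}$, summed over both charge states. The $Z$ width is included to first order.

| $(a,b)$ | $\langle x\rangle$ | variance | $J$ at $\Gamma_Z=0$ | $J$ | $\Gamma_{PV}$, $10^{-12}$ GeV |
|---|---|---|---|---|---|
| (2,2) | 0.50 | 0.050 | $11.78+7.96i$ | $10.8+8.6i$ | 0.36 |
| (3,2) | 0.60 | 0.040 | $10.88+9.40i$ | $9.8+9.8i$ | 0.37 |
| **(4,2)** | 0.67 | 0.032 | $7.39+12.61i$ | $6.4+12.5i$ | **0.38** |
| (5,2) | 0.71 | 0.026 | $3.00+14.88i$ | $2.3+14.2i$ | 0.40 |
| (6,3) | 0.67 | 0.022 | $9.62+14.76i$ | $8.2+14.4i$ | 0.53 |

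For the central choice $A_Z^{PP}=0.025+0.048i$. Adding it to (7) multiplies the tree-level $B_cB_c$ width by 2.0 and the $B_c^*B_c^*$ width by 1.2.

## 3. One loop corrections

We now calculate $T=T^{(0)}+(\alpha_sC_F/4\pi)\,T^{(1)}$ and verify that factorization holds in the presence of the $Z$ pole. We set $s=1$ and $d=4-2\epsilon$, and use the Feynman gauge with anticommuting $\gamma_5$.

There are two corrections to the $Z$ vertices. Each multiplies the tree amplitude by the massless form factor

$$
\mathcal V(k^2)=\Big(\frac{\mu^2}{-k^2}\Big)^{\epsilon}\Big(-\frac2{\epsilon^2}-\frac3\epsilon-8\Big).
$$

In four more diagrams a gluon of momentum $l$ joins parton $i=1,2$ to parton $j=3,4$. All of them have the colour factor $C_F$. The longitudinal parts of the $Z$ propagators cancel in the sum over gluon attachments. Chirality is conserved around the trace, so the couplings again combine into $C_\pm$ and one kernel serves all three channels. Define

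$$
F(l)=\frac1{[(k_1+l)^2-\rho][(k_2-l)^2-\rho]},\qquad D_0=l^2,\quad D_{1,2}=(l+p_{1,2})^2,\quad D_{3,4}=(l-p_{3,4})^2 .
$$

The tree trace is $-4(1-\epsilon)$. Let $l_T^2>0$ be the squared momentum transverse to $P$ and $Q$. The traces for the pairs (1,3) and (1,4) are

$$
\begin{aligned}
\mathrm{Tr}[\hat P\gamma^\alpha(\hat p_1+\hat l)\gamma^\mu\hat Q\gamma_\mu(\hat p_3-\hat l)\gamma_\alpha]&=-4(1-\epsilon)\cdot2(1-\epsilon)\,l_T^2,\\
\mathrm{Tr}[\hat P\gamma^\alpha(\hat p_1+\hat l)\gamma^\mu\hat Q\gamma_\alpha(\hat p_4-\hat l)\gamma_\mu]&=-4(1-\epsilon)\,[\,2x\bar y-2D_1-2D_4+2\epsilon\, l_T^2\,].
\end{aligned}
$$

The pairs (2,4) and (2,3) follow by $P\leftrightarrow Q$, $x\leftrightarrow y$. The term $\epsilon\,l_T^2$ in the second line multiplies a finite integral and drops out. Quark-antiquark exchange has the opposite sign to quark-quark exchange. The unsubtracted kernel is therefore

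$$
\begin{aligned}
T^{(1)}_{\rm bare}={}&T^{(0)}\,[\mathcal V(xy)+\mathcal V(\bar x\bar y)]+\int[dl]\,F(l)\Big\{\frac{2x\bar y}{D_0D_1D_4}+\frac{2\bar xy}{D_0D_2D_3}\\
&-\sum_{i=1}^4\frac2{D_0D_i}-2(1-\epsilon)\,l_T^2\Big(\frac1{D_0D_1D_3}+\frac1{D_0D_2D_4}\Big)\Big\}.
\end{aligned}
\tag{10}
$$

The measure is $[dl]=\mu^{2\epsilon}d^dl/(i\pi^{d/2}r_\Gamma)$, with $r_\Gamma=\Gamma^2(1-\epsilon)\Gamma(1+\epsilon)/\Gamma(1-2\epsilon)$.

The two $Z$ propagators are combined as $F=\int_0^1dt\,[(l+K)^2-N]^{-2}$, where

$$
K=tk_1-\bar tk_2,\qquad N=\rho-t\bar t,\qquad E(x,y)\equiv N-K^2=\rho-t\,xy-\bar t\,\bar x\bar y .
\tag{11}
$$

In particular $T^{(0)}=\int_0^1 dt/E^2$.

Consider first the terms of (10) that contain only $D_0$, $D_1$ and $D_3$. Since $P^2=0$,

$$
\frac1{D_0D_1}+\frac1{D_0D_3}=\int_0^1\frac{h\,du}{[(l+(x-u)P)^2]^2},\qquad
\frac1{D_0D_1D_3}=\int_0^1\frac{2\lambda\,du}{[(l+(x-u)P)^2]^3},
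$$

$$
h=\frac{\theta(x-u)}x+\frac{\theta(u-x)}{\bar x},\qquad \lambda=\frac ux\,\theta(x-u)+\frac{\bar u}{\bar x}\,\theta(u-x).
$$

A shift of $l$ replaces $x$ by $u$ in $F$. One more Feynman parameter gives the two integrals needed:

$$
I=\int\frac{[dl]}{(l^2)^2[(l+K)^2-N]^2}=\frac{\Gamma(2+\epsilon)\mu^{2\epsilon}}{r_\Gamma}\int_0^1\frac{w^{-1-\epsilon}\,\bar w\,dw}{(E+wK^2)^{2+\epsilon}}=\frac1{E^2}\Big(-\frac1\epsilon+\ln\frac{E^2}{\mu^2N}-2\Big),
$$

$$
\int\frac{[dl]\;l_T^2}{(l^2)^3[(l+K)^2-N]^2}=-\frac{1-\epsilon}2\,(I-G),\qquad G=\frac{N/E-1-\ln(N/E)}{(N-E)^2}.
\tag{12}
$$

These terms thus contribute

$$
-\frac2\epsilon\int_0^1du\,(\lambda-h)\,T^{(0)}(u,y)+\int_0^1dt\,W(x,y),
\tag{13}
$$

$$
W(x,y)=\int_0^1du\,\Big\{\frac{2(\lambda-h)}{E^2}\Big(\ln\frac{E^2}{\mu^2N}-2\Big)+\frac{4\lambda}{E^2}-2\lambda G\Big\}_{E=E(u,y)} .
\tag{14}
$$

The terms containing only $D_0$, $D_2$ and $D_4$ give (13) with $x\leftrightarrow y$.

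The first term in the braces of (10) is $2x\bar y\,\partial_\rho\int dt$ of a box integral with one massive line. That integral is known [10]:

$$
\int\frac{[dl]}{D_0D_1D_4[(l+K)^2-N]}=-\frac1{x\bar y\,E(x,y)}\Big[\frac1{\epsilon^2}\Big(\frac{\mu^2}{-x\bar y}\Big)^\epsilon-\frac{2L_0-L_1-L_4}\epsilon+\Phi(x,y)\Big],
\tag{15}
$$

$$
\begin{aligned}
\Phi={}&-2\Lambda(L_1-L_0)-2\Lambda(L_4-L_0)-\Lambda(L_1+L_4-L)-\frac{\pi^2}6\\
&-\frac{L^2}2+2LL_0-L_1^2-L_4^2+(2L_0-L_1-L_4)\ln\frac N{\mu^2}.
\end{aligned}
\tag{16}
$$

The logarithms are

$$
L_0=\ln\frac{E(x,y)}N,\quad L_1=\ln\frac{E(0,y)}N,\quad L_4=\ln\frac{E(x,1)}N,\quad L=\ln\frac{x\bar y}N-i\pi .
$$

The function $\Lambda(z)=\mathrm{Li}_2(1-e^z)$ is continued from real $z$ to the strip $|\mathrm{Im}\,z|<2\pi$. The second term in the braces of (10) follows by $x\leftrightarrow y$.

Equation (15) can be checked directly. At fixed $E$'s, the $N$ derivative of either side is $-(L_1+L_4-L)/\{E(x,y)[E(0,y)E(x,1)+Nx\bar y]\}$. At $N\to0$ the right side becomes the massless box with two adjacent off-shell legs.

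We can now collect the poles. The soft terms of the two boxes are $2T^{(0)}\epsilon^{-2}[(-\mu^2/x\bar y)^\epsilon+(-\mu^2/\bar xy)^\epsilon]$. They cancel the double poles of the vertex corrections. They also cancel the accompanying logarithmic single poles, because $(x\bar y)(\bar xy)=(xy)(\bar x\bar y)$.

Since $E$ is linear in each argument,

$$
-\partial_\rho\int_0^1dt\,\frac{L_0-L_1}{E(x,y)}=\int_0^xdu\,\frac{T^{(0)}(u,y)-T^{(0)}(x,y)}{x-u},
$$

and similarly for the other three logarithms of the two boxes. Using also $\lambda/|x-u|=1/|x-u|-h$ and $\int_0^12(\lambda-h)\,du=-3$, the remaining poles add up to

$$
-\frac1\epsilon\int_0^1du\,\Big[2\lambda\Big(1+\frac1{|x-u|}\Big)\Big]_+T^{(0)}(u,y)+(x\leftrightarrow y).
\tag{17}
$$

The bracket is exactly the ERBL kernel. All singularities are therefore absorbed by the two distribution amplitudes, which proves factorization at this order for any $\rho$ with $\mathrm{Im}\,\rho<0$. The $\overline{MS}$ kernel is

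$$
\boxed{\begin{aligned}
T^{(1)}={}&T^{(0)}\Big[3\ln\frac{x\bar xy\bar y}{\mu^4}-2\ln\frac x{\bar x}\ln\frac y{\bar y}-16-6\pi i\Big]\\
&+\int_0^1dt\,\Big[W(x,y)-2\,\frac{\partial}{\partial\rho}\frac{\Phi(x,y)}{E(x,y)}+(x\leftrightarrow y)\Big].
\end{aligned}}
\tag{18}
$$

The limit of a heavy $Z$ provides an independent check. For $\rho\to\infty$ we have $\Phi\to0$ and $\rho^2W\to15/2-3\ln(\rho/\mu^2)$, so that

$$
\frac{T^{(1)}}{T^{(0)}}\to-6\ln\rho+3\ln(x\bar xy\bar y)-2\ln\frac x{\bar x}\ln\frac y{\bar y}-1-6\pi i .
$$

The scale $\mu$ drops out, as it must for a constant tree kernel. The coefficient of $\ln\rho$ agrees with the renormalization of local four-quark operators [11], which gives $3/N_c-3N_c=-6C_F$ for this colour structure.

The top-quark loop also contributes at leading power, through $\mathcal L=\alpha_sHG^a_{\mu\nu}G^{a\mu\nu}/(12\pi v)$. We contract its vertex $-\alpha_s(k_1\!\cdot\!k_2\,g^{\mu\nu}-k_2^\mu k_1^\nu)/(3\pi v)$ with the trace $-2s\,g_{\perp\mu\nu}$ and use $k_1\!\cdot\!k_2=(x\bar y+\bar xy)s/2$. The result is

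$$
A_g^{PP}=A_g^L=\frac4{27}\,\alpha_s^2\,\Big\langle\frac1x\Big\rangle\Big\langle\frac1{\bar x}\Big\rangle,\qquad A_g^{PV}=0 .
\tag{19}
$$

For $\phi_{42}$ and $\alpha_s=0.125$ this equals $0.019$. Its nonrelativistic limit may already be contained in the one-loop result of [1], so to avoid double counting we do not add it.

Table II combines the tree-level $ZZ$ amplitude with the final widths of [1]. That paper gives widths and not amplitudes. We therefore assign them the signs and the longitudinal fraction, 11.5%, of Eq. (7). Equation (3) then gives $A_q^{PP}=0.104$ and $A_q^L=-0.020$.

**Table II.** Decay widths in units of $10^{-12}$ GeV.

| | $B_cB_c$ | $B_c^*B_c^*$ | $B_c^\pm B_c^{*\mp}$ | Sum |
|---|---|---|---|---|
| Ref. [1] | 1.0 | 0.3 | 0 | 1.3 |
| **With $ZZ$, $\phi_{42}$** | **1.7** | **0.47** | **0.38** | **2.6** |
| Range over Table I | 1.5–2.1 | 0.40–0.55 | 0.36–0.53 | 2.4–3.1 |

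## 4. Conclusion

The $ZZ$ mechanism cannot be neglected in the decay of the Higgs boson to paired $B_c$ mesons. It is free of the quark-mass suppression, and the unequal quark masses place one $Z$ boson on resonance. Its amplitude is given by Eqs. (4), (5) and (18) through order $\alpha_s$, with the full dependence on the momentum fractions. These formulas do not depend on any model of the meson.

The numerical values are less accurate than the formulas, for four reasons.

1. They use the tree kernel with leading-logarithmic evolution. The convolution of (18) has not been evaluated numerically. Electroweak loops, including the induced $H\gamma\gamma$, $H\gamma Z$ and $Hq\bar qg$ vertices, are omitted.
2. Only two moments of the distribution amplitude are calculated. The ranges in the tables show the sensitivity to its shape and are not rigorous bounds.
3. The decay constants contribute an error of about 15%.
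4. The one-loop phase $\delta$ of the quark-gluon amplitude is not available, and Table II sets it to zero. In general $\Gamma_{PP}=[1.27+1.04\cos(63^\circ-\delta)]\cdot10^{-12}$ GeV, which gives $(1.2\text{–}2.1)\cdot10^{-12}$ GeV for $|\delta|\le30^\circ$. The mixed channel is free of this uncertainty.

The central results are

$$
\Gamma_{PP}\simeq1.7\cdot10^{-12}\ \text{GeV},\qquad \Gamma_{VV}\simeq0.5\cdot10^{-12}\ \text{GeV},\qquad \Gamma_{PV}\simeq0.4\cdot10^{-12}\ \text{GeV}.
$$

The channel previously considered forbidden has a branching fraction of about $10^{-10}$, comparable to that of $B_c^*B_c^*$. If the soft photon from $B_c^*\to B_c\gamma$ is not detected, the three channels are observed together. Their combined branching fraction is about $6\cdot10^{-10}$, twice the previous prediction.

## Appendix A: Closed form of the tree-level convolution

Put $p=xy$ and $q=\bar x\bar y$. For the family (9), $J=j_{ab}/B(a,b)^2$, where

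$$
j_{ab}=\int\frac{p^{a-1}q^{b-1}\,dx\,dy}{(p-\rho)(q-\rho)},\qquad R_{ab}=\int\frac{p^{a-1}q^{b-1}\,dx\,dy}{p-\rho}.
$$

The substitutions $q=(q-\rho)+\rho$ and $p=(p-\rho)+\rho$ give

$$
j_{a,b+1}=\rho\, j_{ab}+R_{ab},\qquad R_{a+1,b}=\rho R_{ab}+B(a,b)^2,\qquad j_{ab}=j_{ba}.
\tag{A1}
$$

Only $j_{11}$ and $R_{1b}$ are needed to start the recursion.

The identity $\bar x(p-\rho)+x(q-\rho)=x\bar x-\rho$ gives

$$
j_{11}=-2\int_0^1dx\,\frac{\ln(1-x/\rho)}{\rho-x\bar x}.
$$

Let $\beta=\sqrt{\rho-1/4}$, $\sin\theta=1/(2\sqrt\rho)$ and $x=1/2+\beta\tan\psi$. Then $1-x/\rho=\cos(2\theta+\psi)/\cos\psi$ with $|\psi|\le\theta$. For $1/4<\rho<1$, approached from the lower half-plane,

$$
j_{11}=\frac1\beta\big[3\,\mathrm{Cl}_2(\pi-2\theta)+\mathrm{Cl}_2(6\theta-\pi)+i\pi(6\theta-\pi)\big],
\tag{A2}
$$

where $\mathrm{Cl}_2$ is the Clausen function. Differentiation gives $(2\rho-\tfrac12)j_{11}'+j_{11}=(3/\rho)\ln(1-1/\rho)$.

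For $R_{1,n+1}$ we integrate at fixed $z=xy$:

$$
\int_z^1\frac{dx}x(1-x)^n\Big(1-\frac zx\Big)^n=-X_n(z)\ln z+Y_n(z),
$$

$$
X_n=\sum_{k=0}^n\binom nk^2z^k,\qquad Y_n=2\sum_{k=0}^n\binom nk^2(H_k-H_{n-k})z^k,
$$

where $H_k$ are harmonic numbers. Hence

$$
R_{1,n+1}=-X_n(\rho)\,\mathrm{Li}_2\Big(\frac1\rho\Big)+Y_n(\rho)\ln\Big(1-\frac1\rho\Big)+\int_0^1dz\,\frac{Y_n(z)-Y_n(\rho)-[X_n(z)-X_n(\rho)]\ln z}{z-\rho}.
\tag{A3}
$$

The last integral is a polynomial in $\rho$. For $n=0,1,2$ it equals $0$, $3$ and $23/4+4\rho$.

At $\rho_0=0.530477-i0$ these formulas give

$$
\begin{aligned}
j_{11}&=6.89868+8.29498i, & R_{11}&=-2.46383-1.99170i,\\
R_{12}&=-0.65621-0.09816i, & R_{13}&=-0.25014-0.00580i .
\end{aligned}
$$

Equation (A1) then yields $j_{42}=0.018486+0.031536i$ and $j_{42}'=0.02727-0.16839i$. The finite width is included as $J(\rho_0)-0.01452\,i\,J'(\rho_0)$. The other rows of Table I follow in the same way.
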